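\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\res}{\operatorname{res}}
\newcommand{\FF}{{\mathbb{F}}}
\def\maprt#1{\smash{\,\mathop{\longrightarrow}\limits^{#1}\,}}

\begin{document}

\title{Relative Cohomology and the Bockstein Formula for 2-Power Exact Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0\to V\to G\to W\to 0$ be a Bockstein closed $2$-power exact
extension whose class $q$ satisfies $\beta(q)=Lq$. Pakianathan and
Yal\c c\i n used the Steenrod algebra action on an Eilenberg-Moore
spectral sequence to prove that the polynomial generators of
$H^*(G,\FF_2)$ satisfy $\beta(s)=Ls+\eta$, with $\eta$ inflated from
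$W$. We give a short, self-contained proof of their theorem. The
generators and the formula both come from the long exact cohomology
sequence of the map $BG\to BW$, and the main step is the
commutativity of the relative cup product.
\end{abstract}

\section{Introduction}\label{sect:intro}

Let $V$ and $W$ be elementary abelian $2$-groups of ranks $n$ and
$m$, and consider a central extension
$$E: 0\to V\to G\maprt{\pi} W\to 0.$$
All cohomology below has coefficients in $\FF_2$, and $\beta=Sq^1$ is
the Bockstein operator. After choosing bases, we have
$H^*(V)=\FF_2[t_1,\dots,t_n]$ and $H^*(W)=\FF_2[x_1,\dots,x_m]$, and
the extension class becomes a column $q$ of quadratic forms
$q_1,\dots,q_n\in H^2(W)$, called the $k$-invariants. Put
$$A^*=H^*(W)/(q_1,\dots,q_n).$$
One calls $E$ \emph{Bockstein closed} when $\beta$ preserves the ideal
$(q_1,\dots,q_n)$. For degree reasons, this means that $\beta(q)=Lq$
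for some $n\times n$ matrix $L$ with entries in $H^1(W)$. One calls
$E$ \emph{$2$-power exact} when $m=n$, the Frattini subgroup of $G$ is
$V$, and $G$ has $2$-rank $n$.

The analogous extensions at odd primes were treated by
Browder-Pakianathan \cite{BrPa}, who computed the Bockstein from the
structure constants of an associated Lie algebra. At the prime $2$,
Pakianathan-Yal\c c\i n studied the matrix $L$ in \cite{PaYa1} and
then obtained the following as the main result of \cite{PaYa2} (see
Theorems 1.1 and 7.1 there).

\begin{thm}\label{thm:main}
Suppose that $E$ is $2$-power exact and Bockstein closed, with
$\beta(q)=Lq$. Then there are classes $s_1,\dots,s_n\in H^2(G)$ with
$\res^G_V(s_i)=t_i^2$, and every such choice has the following
properties:
\begin{enumerate}
\item[(i)] Inflation and the $s_i$ induce an isomorphism of graded
algebras
$$A^*\otimes\FF_2[s_1,\dots,s_n]\cong H^*(G).$$
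\item[(ii)] The column $s$ formed by the $s_i$ satisfies
$$\beta(s)=Ls+\pi^*(\eta)$$
for some column $\eta$ with entries in $H^3(W)$.
\end{enumerate}
The same holds if $2$-power exactness is replaced by the condition
that $q_1,\dots,q_n$ is a regular sequence in $H^*(W)$.
\end{thm}

Part (i) is a routine calculation with the Lyndon-Hochschild-Serre
(LHS) spectral sequence (compare \cite{MiSy}, \cite{Rusin}). The
difficulty is in part (ii). The proof in \cite{PaYa2}, which is the
only one we know of, uses L.~Smith's collapse theorem for the
Eilenberg-Moore spectral sequence and his results on Steenrod
operations in it \cite{Smith}. One represents the $s_i$ in the bar
resolution, applies $Sq^1$ there, and shows that an error term
involving $\beta(L)+L^2$ is a boundary.

In this paper, we replace that argument by a diagram chase. The column
$q$ lifts to a column $u$ in the relative cohomology of $BG\to BW$.
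Since the relative cup product is commutative, $q_iu_l=q_lu_i$, and
regularity then forces $u$ to satisfy every linear relation that $q$
satisfies. For the operator $D=\beta+L$, this gives $D^2u=0$. We define
$s$ by $\partial s=Du$, where $\partial$ is the connecting map. Then
$\partial(Ds)=0$, which is (ii). The construction of $s$ and the formula
for its Bockstein use no spectral sequence and no knowledge of the
ring $H^*(G)$.

Several of the ideas have earlier sources. Our definition of $s$ is a
twisted functional cohomology operation in the sense of Steenrod
\cite{Steenrod} (see also Thomas \cite{Thomas}), and the use of a
mapping cylinder to study Steenrod operations on a fibre space is
familiar from Massey-Peterson \cite{MaPe}. The operator $\beta+L$, the
relation $[\beta(L)+L^2]q=0$, and the idea of applying regularity to
this relation are taken from \cite{PaYa1}, \cite{PaYa2}. What we add
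is the observation that the relation lifts to relative cohomology
(Lemma \ref{lem:relations}), and that this proves (ii). No result of
\cite{PaYa1} or \cite{PaYa2} is assumed.

Sections \ref{sect:regular} and \ref{sect:LHS} contain brief proofs
of two known facts: the regularity of the $k$-invariants and the ring
structure of $H^*(G)$. The relative classes $u_i$ are constructed in
Section \ref{sect:relative}, and Theorem \ref{thm:main} is deduced in
Section \ref{sect:proof}.

\section{Regularity of the $k$-invariants}\label{sect:regular}

We need two textbook facts from commutative algebra.

\begin{enumerate}
\item[(A1)] If $n$ homogeneous polynomials of positive degree in
$\FF_2[x_1,\dots,x_n]$ have no nonzero common zero over the algebraic
closure $\overline{\FF}_2$, then they form a regular sequence. (This is
the Nullstellensatz together with the Cohen-Macaulay property of
polynomial rings \cite[\S 17]{Mats}.)
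\item[(A2)] The Koszul complex of a regular sequence $q_1,\dots,q_n$
in a commutative ring $R$ is a resolution of $R/(q_1,\dots,q_n)$
\cite[Thm.~16.5]{Mats}. In particular, the module of relations
$\sum a_iq_i=0$ is generated by the trivial relations
$q_i\cdot q_l-q_l\cdot q_i=0$.
\end{enumerate}

The next statement is Proposition 7.8 of \cite{PaYa1}. The proof is a
special case of Serre's argument on Steenrod closed ideals
\cite{Serre}.

\begin{pro}\label{pro:regular}
If $E$ is Bockstein closed and $2$-power exact, then $q_1,\dots,q_n$
is a regular sequence in $H^*(W)$.
\end{pro}

\begin{proof}
Let $Z$ be the set of common zeros of the $q_i$ in
$(\overline{\FF}_2)^n$. By (A1), it suffices to show that $Z=\{0\}$.
Checking on monomials, we see that
$$q_i(x_1+x_1^2,\dots,x_n+x_n^2)=q_i+\beta(q_i)+q_i^2,$$
and the right side lies in $(q_1,\dots,q_n)$. So $a\in Z$ implies
$a'=(a_1+a_1^2,\dots,a_n+a_n^2)\in Z$.

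Suppose $Z\neq\{0\}$. Choose a nonzero $a\in Z$ with as few nonzero
coordinates as possible, and rescale it so that one coordinate is $1$.
Then $a'$ has fewer nonzero coordinates than $a$, so $a'=0$. Thus $a$
has coordinates in $\FF_2$ and defines a nonzero element $w\in W$.
Since $q_i(a)=0$ for all $i$, the class $q$ restricts to zero on
$\langle w\rangle$, and $E$ splits over $\langle w\rangle$. Hence $G$
contains an elementary abelian subgroup of rank $n+1$, a
contradiction.
\end{proof}

\section{LHS-spectral sequence of the extension}\label{sect:LHS}

The following is the standard calculation, as in
\cite[Thm.~5.5]{PaYa2}. It is shorter here because the classes $s_i$
will be supplied independently.

\begin{pro}\label{pro:ring}
Suppose that $q_1,\dots,q_n$ is a regular sequence and that
$s_1,\dots,s_n\in H^2(G)$ satisfy $\res^G_V(s_i)=t_i^2$. Then
statement {\rm (i)} of Theorem \ref{thm:main} holds.
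\end{pro}

\begin{proof}
The LHS-spectral sequence of $E$ has
$E_2=H^*(W)\otimes\FF_2[t_1,\dots,t_n]$ and $d_2(t_i)=q_i$. The
derivation $d_2$ vanishes on $H^*(W)$ and on the $t_i^2$, and the
$H^*(W)$-span of the square-free monomials in the $t_i$ is the Koszul
complex $K$ of $q_1,\dots,q_n$. So
$E_2=K\otimes\FF_2[t_1^2,\dots,t_n^2]$ as a complex, and (A2) gives
$$E_3=A^*\otimes\FF_2[t_1^2,\dots,t_n^2].$$
This algebra is generated by the $x_i$ and the $t_i^2$, which are
permanent cycles representing $\pi^*(x_i)$ and $s_i$. Hence
$E_3=E_\infty$. Since $\pi^*(q_i)=0$, the algebra map in (i) is
defined. If we filter its source by degree in $A^*$, it induces an
isomorphism of associated graded algebras. The filtrations are finite
in each degree, so the map is an isomorphism.
\end{proof}

\section{Relative cohomology of the projection}\label{sect:relative}

Take the bar construction as the model for classifying spaces, and let
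$Y\simeq BW$ be the mapping cylinder of $BG\to BW$. The pair $(Y,BG)$
has a long exact sequence
\begin{equation}\label{eqn:les}
H^d(W)\maprt{\pi^*}H^d(G)\maprt{\partial}H^{d+1}(Y,BG)
\maprt{j}H^{d+1}(W).
\end{equation}
We use the usual properties of cup products and Steenrod squares for
pairs \cite[\S\S 5.6, 5.9]{Spanier}. The maps in (\ref{eqn:les}) are
$H^*(W)$-linear and commute with $\beta$. In each term, we have
$\beta(az)=\beta(a)z+a\beta(z)$ for $a\in H^*(W)$. The cup product on
$H^*(Y,BG)$ is commutative and satisfies $zz'=j(z)z'$.

The map $BV\to BW$ is constant, so $Y$ contains the cone $C$ on $BV$.
For $d\geq 1$, the connecting map $H^d(V)\to H^{d+1}(C,BV)$ is an
isomorphism. Restricting to $(C,BV)$ and applying its inverse, we get
a map $\rho:H^{d+1}(Y,BG)\to H^d(V)$. Naturality and the
contractibility of $C$ give
\begin{equation}\label{eqn:rho}
\rho\partial=\res^G_V,\qquad \rho\beta=\beta\rho,\qquad
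\rho(az)=0\ \text{ for } a\in H^1(W).
\end{equation}

\begin{lem}\label{lem:lift}
There are classes $u_1,\dots,u_n\in H^2(Y,BG)$ with $j(u_i)=q_i$ and
$\rho(u_i)=t_i$.
\end{lem}

\begin{proof}
In terms of normalized group cochains, the cellular cochain complex of
$(Y,BG)$ is $C^d(W)\oplus C^{d-1}(G)$ with
$\delta(a,b)=(\delta a,\pi^*a+\delta b)$. On cohomology classes, we have
$j[a,b]=[a]$ and $\rho[a,b]=[b|_V]$. Let $f$ be a normalized factor
set for $E$, so that $G$ is the set $V\times W$ with product
$$(v,w)(v',w')=(v+v'+f(w,w'),\,w+w').$$
Put $f_i=t_i\circ f$ and $\tau_i(v,w)=t_i(v)$. Then $f_i$ is a cocycle
representing $q_i$, and the product formula says that
$\delta\tau_i=\pi^*f_i$. So we can take $u_i=[f_i,\tau_i]$.
\end{proof}

\begin{lem}\label{lem:relations}
Suppose that $q_1,\dots,q_n$ is a regular sequence. If
$a_1,\dots,a_n\in H^*(W)$ satisfy $\sum a_iq_i=0$, then
$\sum a_iu_i=0$.
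\end{lem}

\begin{proof}
By (A2), we only need to consider the trivial relations, and for these
we have $q_iu_l=u_iu_l=u_lu_i=q_lu_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

By Proposition \ref{pro:regular}, we may assume that $q_1,\dots,q_n$ is
a regular sequence and that $\beta(q)=Lq$. For a column $z$ of length
$n$ with entries in any term of (\ref{eqn:les}), define
$$Dz=\beta(z)+Lz.$$
Then $D$ commutes with $\pi^*$, $\partial$ and $j$, and
$$D^2z=\beta(L)z+L\beta(z)+L\beta(z)+L^2z=[\beta(L)+L^2]z.$$
Since $Dq=0$, we have $[\beta(L)+L^2]q=0$. Let $u$ be the column of
classes given by Lemma \ref{lem:lift}. Applying Lemma
\ref{lem:relations} to each row of $\beta(L)+L^2$, we obtain
$$D^2u=0.$$

Now $j(Du)=Dq=0$, so by exactness there is a column $s$ with entries in
$H^2(G)$ such that $\partial s=Du$. By (\ref{eqn:rho}),
$$\res^G_V(s_i)=\rho\Bigl(\beta(u_i)+\sum_l L_{il}u_l\Bigr)
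=\beta(t_i)=t_i^2.$$
This proves the existence of the $s_i$, and Proposition \ref{pro:ring}
gives (i) for every choice of them. Next,
$$\partial(Ds)=D(\partial s)=D^2u=0.$$
By exactness again, $Ds=\pi^*(\eta)$ for a column $\eta$ with entries
in $H^3(W)$. This is (ii) for the column $s$.

Finally, let $s'$ be any other column with $\res^G_V(s'_i)=t_i^2$. By
(i), the kernel of $\res^G_V$ on $H^2(G)$ is $\pi^*H^2(W)$. So
$s'=s+\pi^*(\xi)$ for a column $\xi$ with entries in $H^2(W)$, and
$Ds'=\pi^*(\eta+D\xi)$. Thus (ii) holds for $s'$ as well. \qed

\begin{rem}
By (A2), the entries of $\beta(L)+L^2$ lie in $(q_1,\dots,q_n)$.
Therefore $D$ is a differential on columns with entries in $A^*$, and
$\pi^*(D\eta)=D^2s=0$. So $\eta$ is a cocycle of this complex, and the
last paragraph of the proof shows that its class does not depend on
$s$. This is the class which is shown in \cite[Thm.~1.2]{PaYa2} to be
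the obstruction to a uniform double lifting of $E$.
\end{rem}

\end{document}
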